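\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{A\!\!}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Convergence of Online Forward Algorithms for Optimizing the Statistics of Deterministic Chaotic Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Online forward algorithms tune a model during a single simulation so that its long-run statistics match given targets. Wang and Sirignano proved convergence for stochastic differential equations whose trajectories contract. For chaotic systems without noise, Hickling, MacArt, Sirignano and Waidmann introduced a finite-difference version, the online gradient flow, and left its convergence open. We prove convergence for smooth families of mixing hyperbolic attractors. For every nonincreasing Robbins--Monro learning rate, the gradient of the objective tends to zero from almost every initial condition, provided that the finite-difference step decreases slowly enough. The method also covers the Lorenz equations near their classical parameters. There an explicit variant with only two trajectories converges to the critical set of an arbitrarily fine smoothing of the objective. An example shows that ergodicity alone does not give convergence. The usual Poisson equation has no bounded solution in this setting, and we replace it by an entropy estimate that is stable under feedback.
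\end{abstract}

\section{Introduction}

Many models are trusted for their long-run statistics and not for their individual trajectories. Let $\phi^\theta_t$ be the flow of
\begin{equation}\label{model}
\frac{dX_t}{dt}=\mu(X_t,\theta),\qquad X_t\in\R^d,\quad\theta\in\R^\ell .
\end{equation}
Suppose that the time averages of almost every trajectory are given by a probability measure $\pi_\theta$. For an observable $f:\R^d\to\R^N$ and a target $\beta\in\R^N$, the task is to minimize
\begin{equation}\label{objective}
J(\theta)=|F(\theta)-\beta|^2,\qquad F(\theta)=\int f\,d\pi_\theta .
\end{equation}

Each evaluation of $J$ requires a long simulation. Wang and Sirignano \cite{WS1,WS2} avoided this cost for stochastic differential equations (SDEs) by updating $\theta$ while the simulation runs. They estimate $\nabla J$ from the forward derivative $\tilde X_t=\nabla_\theta X_t$. In \cite{WS2} they proved that $\nabla J(\theta_t)\to0$ almost surely under a dissipativity condition, which makes solutions driven by the same noise approach each other exponentially fast.

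In applications such as turbulence modelling there is no noise and nearby solutions separate, so $\tilde X_t$ grows exponentially. Hickling, MacArt, Sirignano and Waidmann \cite{OGF} therefore replaced it by a finite difference. Their \emph{online gradient flow} runs $3\ell$ copies of the model:
\begin{equation}\label{OGF}
\begin{aligned}
\frac{d\theta^i_t}{dt}&=-\frac{\alpha_t}{\eps_t}\,\big(f(X^{i,0}_t)-\beta\big)\cdot\big(f(X^{i,1}_t)-f(X^{i,-1}_t)\big),\\
\frac{dX^{i,j}_t}{dt}&=\mu\big(X^{i,j}_t,\ \theta_t+j\eps_te_i\big),\qquad 1\le i\le\ell,\quad j\in\{-1,0,1\}.
\end{aligned}
\end{equation}
Here $\alpha_t$ is the learning rate and $\eps_t$ is the finite-difference step. In \cite{OGF} the step is constant and $\alpha_t$ decays like $1/t$. The method performs well there on the Lorenz, Kuramoto--Sivashinsky and Navier--Stokes equations. A convergence proof is left to future work, and the fluctuations of deterministic chaotic dynamics are named as the difficulty.

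To see what has to be proved, write
\begin{equation}\label{decomposition}
\frac{d\theta_t}{dt}=\underbrace{-\alpha_t\,g_{\eps_t}(\theta_t)}_{\text{approximate descent}}-\underbrace{\frac{\alpha_t}{\eps_t}\,G_t}_{\text{fluctuation}},
\qquad
g^i_\eps(\theta)=(F(\theta)-\beta)\cdot\frac{F(\theta+\eps e_i)-F(\theta-\eps e_i)}{\eps}.
\end{equation}
The term $G_t$ is the product in \eqref{OGF} minus its value when each $f(X^{i,j}_t)$ is replaced by $F(\theta_t+j\eps_te_i)$. There are three obstacles to showing that it averages out.
\begin{itemize}
\item The Poisson equation $\mu\cdot\nabla v=f-F(\theta)$ has no bounded solution once a single periodic orbit has an $f$-average different from $F(\theta)$.
\item Slow variation of $\theta_t$ is not enough. Very small parameter changes that depend on the state can hold a chaotic trajectory near an unstable periodic orbit \cite{OGY}. In \eqref{OGF} the parameter does depend on the state.
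\item The mean of a product must factorize, although all copies are coupled through $\theta_t$ and receive no fresh randomness.
\end{itemize}

\subsection{Contributions of this Paper}

For smooth families of mixing hyperbolic attractors, Theorem \ref{main} shows that \eqref{OGF} satisfies
\[
\lim_{t\to\infty}|\nabla J(\theta_t)|=0\qquad\text{for Lebesgue almost every initial condition,}
\]
if $\eps_t\to0$ slowly enough. This is the conclusion of \cite{WS2}, obtained without noise or contraction. For a small constant step, as in \cite{OGF}, the limiting gradient is small, and a nondegenerate attainable target is matched exactly once the algorithm comes near it.

Theorem \ref{rough} needs no differentiability of $F$. It applies to the Lorenz equations near their classical parameters, with the learning rate of \cite{OGF} and with no unverified hypothesis. It identifies the limiting dynamics of \eqref{OGF}. It also gives an explicit convergent algorithm that uses two trajectories for any number of parameters. Proposition \ref{counter} shows that \eqref{OGF} can fail for a chaotic, ergodic model that is not mixing.

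Both theorems rest on Proposition \ref{averaging}, an almost everywhere ergodic theorem for several chaotic systems under a common slow feedback. Its error bound does not depend on the feedback, which allows us to divide by $\eps_t\to0$.

The results have two limits. The threshold for ``slowly enough'' comes from compactness and is not explicit. Also, the models are finite-dimensional, and we do not verify the hypotheses for discretized turbulent flows.

\subsection{Literature Review}

Continuous-time stochastic gradient descent is analyzed through Poisson equations in \cite{SS,WS1,WS2}; see \cite{SKP} for recent work on particle systems. Integrability of the forward derivative beyond the convex case is studied in \cite{AJLR}. These works, like the classical theory of Markovian stochastic approximation \cite{KY}, concern random dynamics. For deterministic chaos, \cite{Lea,CW,Ni} compute sensitivities at a fixed parameter. We know of no earlier convergence theorem for \eqref{OGF} with deterministic chaotic dynamics.

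The closest mathematical results are on fully coupled averaging. Kifer \cite{Kifer} proved large deviation estimates when the fast motion has a hyperbolic attractor. Dolgopyat \cite{Dolgopyat} and De Simoi and Liverani \cite{DL} treat partially hyperbolic fast--slow systems. In those works the ratio of time scales is a constant that tends to zero. Here it decays along a single infinite trajectory. Moreover, the fast motion in \eqref{OGF} is a product of flows, so it is not a hyperbolic flow, and it may contain equilibria. We assume no rate of mixing.

Several ideas in the proof are borrowed. Bounding deviations by a pressure follows Young \cite{Young} and Kifer \cite{Kifer}. Our volume estimate is a version with feedback of the volume lemma of Bowen and Ruelle \cite{BR} and of the estimates for dominated splittings in \cite{CCE,CYZ}. Independence of the copies comes from a theorem of Berg \cite{Berg}. The final descent argument is of the kind used in \cite{Benaim,TD}. The two-trajectory algorithm combines the product estimator of \cite{WS1} with gradient smoothing \cite{FKM} and the probing signals of extremum seeking \cite{KW}.

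\subsection{Organization of Paper}

Section \ref{results} states the assumptions and results. Section \ref{proofs} proves the two theorems. The appendices treat the examples and the counterexample, and recall the proof of Berg's theorem.

\section{Main Results}\label{results}

We write $\TT^\ell=(\R/2\pi\mathbb Z)^\ell$.

\begin{assumption}\label{A1}
(Regularity and confinement) The functions $\mu$ and $f$ are $C^\infty$, and $\mu$ is $2\pi$-periodic in each coordinate of $\theta$. There is a compact set $U\subset\R^d$ with nonempty interior that is forward invariant under $\dot x=\mu(x,\vartheta_t)$ for every continuous path $\vartheta$.
\end{assumption}

After a cut-off away from $U$, we may take $\mu$ and $f$ compactly supported in $x$. Put
\[
\Lambda_\theta=\bigcap_{t\ge0}\phi_t^\theta(U),\qquad \Lambda=\{(x,\theta)\in U\times\TT^\ell: x\in\Lambda_\theta\}.
\]
The set $\Lambda$ is compact.

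\begin{assumption}\label{A2}
(Dominated splitting) There are a continuous invariant splitting $\R^d=E^s\oplus E^{cu}$ over $\Lambda$, of constant dimensions, and constants $0<b<a$ and $C$ such that
\[
\|D\phi^\theta_t|_{E^s}\|\le Ce^{-at},\qquad \|D\phi^\theta_{-t}|_{E^{cu}}\|\le Ce^{bt},\qquad t\ge0 .
\]
\end{assumption}

\begin{assumption}\label{A3}
(Entropy formula) For each $\theta$, every $\phi^\theta$-invariant probability measure $\nu$ on $\Lambda_\theta$ satisfies
\[
h_\nu(\phi_1^\theta)\le\int\log\big|\det D\phi^\theta_1|_{E^{cu}}\big|\,d\nu ,
\]
where $h_\nu$ is the Kolmogorov--Sinai entropy. Equality holds for exactly one measure, denoted $\pi_\theta$.
\end{assumption}

\begin{assumption}\label{A4}
(Mixing) For each $\theta$, the system $(\phi^\theta_1,\pi_\theta)$ has the K-property: every finite partition has a trivial tail $\sigma$-field.
\end{assumption}

We call the model \emph{uniformly hyperbolic} if, in addition, $\mu\ne0$ on $\Lambda$ and $E^{cu}=\R\mu\oplus E^u$. Here $E^u\neq0$ is a continuous invariant bundle on which $D\phi^\theta_{-t}$ contracts at a uniform exponential rate.

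\begin{assumption}\label{A5}
(Learning rate and step) Let $p=1$, or let $p\in(0,1]$ be arbitrary if the model is uniformly hyperbolic. The function $\alpha_t>0$ is continuous and nonincreasing, with $\int_0^\infty\alpha_t\,dt=\infty$ and $\alpha_t=O(t^{-p})$. The step $\eps_t\in(0,1]$ is nonincreasing, and $(1+t)^{p/2}\eps_t$ is nondecreasing.
\end{assumption}

\begin{remark}
We add some comments on the assumptions.
\begin{itemize}
\item Periodicity serves only to make the parameter space compact, and the value of the period plays no role. A box of physical parameters can be written as $c_i+r_i\sin\theta^i$.
\item A nonincreasing rate with $\int_0^\infty\alpha_t^2\,dt<\infty$ is $O(t^{-1/2})$. So in the uniformly hyperbolic case A\ref{A5} admits all continuous nonincreasing Robbins--Monro rates, and many larger ones. The choices of \cite{OGF} are admitted in all cases.
\item Under A\ref{A1}--A\ref{A4}, $F$ is continuous by Lemma \ref{entropy}. For each $\theta$, the value $F(\theta)$ is the time average of $f$ along almost every trajectory in $U$. This follows from Proposition \ref{averaging}, applied without feedback to a family that is constant in the parameter.
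\end{itemize}
\end{remark}

The following proposition is deduced from known results in Appendix \ref{app:examples}.

\begin{proposition}\label{examples}
\begin{itemize}
\item[(i)] Suppose that A\ref{A1} holds and that each $\Lambda_\theta$ is a nontrivial, topologically mixing hyperbolic attractor in the interior of $U$. Then A\ref{A2}--A\ref{A4} hold, the model is uniformly hyperbolic, and $F\in C^\infty$.
\item[(ii)] There is a neighbourhood $\mathcal N$ of $(10,28,8/3)$ with the following property. For every smooth $f$ and every smooth map $c:\TT^\ell\to\mathcal N$, the Lorenz field
\[
\mu(x,\theta)=\big(c_1(\theta)(x_2-x_1),\ c_2(\theta)x_1-x_2-x_1x_3,\ x_1x_2-c_3(\theta)x_3\big)
\]
satisfies A\ref{A1}--A\ref{A4} on a neighbourhood $U$ of the Lorenz attractor.
\end{itemize}
\end{proposition}

Below, ``almost surely'' means for Lebesgue almost every choice of $\theta_0$ and of the initial states of the copies in $U$.

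\begin{theorem}\label{main}
Assume A\ref{A1}--A\ref{A5}. Suppose that $F\in C^1$ and that the critical values of $J$ contain no interval. (By Sard's theorem, this holds in the setting of Proposition \ref{examples}(i).) Then the algorithm \eqref{OGF} has the following properties.
\begin{itemize}
\item[(i)] There is a function $\delta(t)\downarrow0$, depending only on $\mu,U,f,\beta$ and $p$, such that if $\eps_t\to0$ and $\delta(t)/\eps_t\to0$, then almost surely $J(\theta_t)$ converges and
\[
\lim_{t\to\infty}|\nabla J(\theta_t)|=0 .
\]
Steps $\eps_t$ satisfying these conditions and A\ref{A5} exist.
\item[(ii)] Let $\kappa>0$. For every sufficiently small constant step, $\limsup_{t\to\infty}|\nabla J(\theta_t)|\le\kappa$ almost surely.
\item[(iii)] Suppose that $|\nabla J|^2\ge cJ$ on $\{J\le J_0\}$ for some $c,J_0>0$. For every sufficiently small constant step, almost surely either $J(\theta_t)\to0$ or $\liminf_{t\to\infty} J(\theta_t)\ge J_0$.
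\end{itemize}
\end{theorem}

The inequality in (iii) holds for small $J_0$ if $DF$ has maximal rank at every zero of $J$.

We next drop differentiability of $F$ and fix a constant step $\eps\in(0,1]$. For a continuous periodic vector field $g$, we say that $\theta_t$ \emph{follows} $-g$ if
\begin{equation}\label{follows}
\lim_{s\to\infty}\ \sup\Big\{\Big|\theta_t-\theta_s+\int_s^t\alpha_ug(\theta_u)\,du\Big|:\ t\ge s,\ \int_s^t\alpha_u\,du\le1\Big\}=0 .
\end{equation}

The field $g_\eps$ need not be a gradient when $\ell>1$. The following variant has an exact gradient as its averaged field. Let $\zeta\ge0$ be smooth, supported in $(-1,1)^\ell$, and of mean one on $Q=[-1,1]^\ell$. Set
\[
F_\eps(\theta)=2^{-\ell}\int_QF(\theta+\eps\xi)\,\zeta(\xi)\,d\xi,\qquad J_\eps=|F_\eps-\beta|^2 .
\]
Then $J_\eps$ is smooth, and $J_\eps\to J$ uniformly as $\eps\to0$. Fix rationally independent numbers $q_1,\dots,q_{2\ell}$. Let $(\xi_t,\bar\xi_t)\in Q\times Q$ have coordinates $\frac2\pi\arcsin\sin\big(q_k(1+t)^{1-p/2}\big)$. The algorithm is
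\begin{equation}\label{two}
\begin{aligned}
\frac{d\theta_t}{dt}&=\frac{2\alpha_t}{\eps}\,\big[(f(\bar X_t)-\beta)\cdot(f(X_t)-\beta)\big]\,\zeta(\bar\xi_t)\,\nabla\zeta(\xi_t),\\
\frac{dX_t}{dt}&=\mu(X_t,\theta_t+\eps\xi_t),\qquad \frac{d\bar X_t}{dt}=\mu(\bar X_t,\theta_t+\eps\bar\xi_t).
\end{aligned}
\end{equation}

\begin{theorem}\label{rough}
Assume A\ref{A1}--A\ref{A5} with a constant step $\eps$. For example, take the Lorenz model of Proposition \ref{examples}(ii) and $\alpha_t=\alpha_0/(1+\alpha_1t)$.
\begin{itemize}
\item[(i)] For \eqref{OGF}, almost surely $\theta_t$ follows $-g_\eps$. If $\ell=1$, then $g_\eps(\theta_t)\to0$ almost surely.
\item[(ii)] For \eqref{two} and any $\ell$, almost surely $J_\eps(\theta_t)$ converges and $|\nabla J_\eps(\theta_t)|\to0$.
\end{itemize}
\end{theorem}

Assumption A\ref{A4} cannot be replaced by ergodicity.

\begin{proposition}\label{counter}
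There is a uniformly hyperbolic model satisfying A\ref{A1}--A\ref{A3}, with $\ell=1$ and $J(\theta)=\sin^2\theta$, for which the following holds. If $\alpha_t=1/(1+t)$ and $\eps_t\to0$ is any step allowed by A\ref{A5}, then the solution of \eqref{OGF} satisfies $\limsup_{t\to\infty}|J'(\theta_t)|=1$ almost surely. For a small constant step, this happens on a set of initial conditions of positive measure.
\end{proposition}

\section{Proof}\label{proofs}

Fix a number $m$ of copies, and put
\[
M=(\R^d)^m\times\TT^\ell,\qquad \KK=U^m\times\TT^\ell,\qquad \Omega=(\TT^\ell)^m .
\]
Both algorithms are equations for $Z_t=(X^1_t,\dots,X^m_t,\theta_t)\in M$ of the form
\begin{equation}\label{coupled}
\frac{dX^i_t}{dt}=\mu(X^i_t,\theta_t+\omega^i_t),\qquad \frac{d\theta_t}{dt}=R_t(Z_t),
\end{equation}
where $\omega_t\in\Omega$ is a prescribed locally Lipschitz path. We call \eqref{coupled} a \emph{slow system} if $R_t(z)$ and its first two $z$-derivatives are bounded and continuous in $(t,z)$, and
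\[
\|R_t\|_{C^2}+|\dot\omega_t|\le1/\log t\qquad\text{for almost all large }t .
\]
The set $\KK$ is forward invariant. A continuous function $G$ on $\KK\times\Omega$ is \emph{centred} if
\[
\int G(x,\theta,\omega)\prod_{i=1}^m\pi_{\theta+\omega^i}(dx^i)=0\qquad\text{for all }(\theta,\omega).
\]
Most of this section is devoted to the following estimate.

\begin{proposition}\label{averaging}
Assume A\ref{A1}--A\ref{A4}, let $p$ be as in A\ref{A5}, and let $G$ be centred. There is a positive function $\delta(s)\downarrow0$ such that, for every slow system and almost every $Z_0\in\KK$,
\begin{equation}\label{window}
\sup_{0\le h\le s^p}\Big|\int_s^{s+h}G(Z_t,\omega_t)\,dt\Big|\le\delta(s)\,s^p\qquad\text{for all large }s .
\end{equation}
The function $\delta$ does not depend on the slow system.
\end{proposition}

It is enough to treat real-valued $G$. We first study the \emph{frozen flow} $\Phi_t$ on $M\times\Omega$, in which $R=0$ and $\omega$ is constant. The compact sets $\Phi_t(\KK\times\Omega)$ decrease to
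\[
\Gamma=\{(x,\theta,\omega): x^i\in\Lambda_{\theta+\omega^i}\text{ for all }i\}.
\]
For $y=(z,\omega)$, let $A_t(y)$ be the derivative in $z$ of the $M$-component of $\Phi_t(y)$. We write $\mathfrak m(B)=\min_{|v|=1}|Bv|$. The symbol $\asymp$ means equality up to a factor bounded above and below.

\begin{lemma}[Splitting]\label{splitting}
There are an integer $\tau\ge1$ and a continuous invariant splitting $\R^{md+\ell}=E^-\oplus E^+$ over $\Gamma$ such that, for $y\in\Gamma$ and $t\ge0$,
\begin{equation}\label{split}
\|A_\tau|_{E^-(y)}\|\le\tfrac14\,\mathfrak m(A_\tau|_{E^+(y)}),\qquad
\big|\det A_t|_{E^+(y)}\big|\asymp\prod_{i=1}^m\big|\det D\phi^{\theta+\omega^i}_t(x^i)|_{E^{cu}}\big| .
\end{equation}
In the uniformly hyperbolic case we can also arrange that $\mathfrak m(A_\tau|_{E^+(y)})\ge4$.
\end{lemma}

\begin{proof}
Under $A_t$, a tangent vector $(v^1,\dots,v^m,u)$ keeps $u$ fixed, and each $v^i$ solves the forward propagation equation $\dot v=\mu_xv+\mu_\theta u$. Let $P^s$ project onto $E^s$ along $E^{cu}$. By A\ref{A2}, the integral
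\[
\Xi(x,\theta)=\int_0^\infty D\phi^\theta_t(\phi^\theta_{-t}x)\,P^s\mu_\theta(\phi^\theta_{-t}x,\theta)\,dt
\]
converges uniformly on $\Lambda$. Define
\[
E^-=\{u=0,\ v^i\in E^s\ \forall i\},\qquad E^+=\{P^sv^i=\Xi(x^i,\theta+\omega^i)u\ \forall i\}.
\]
These bundles are continuous and complementary, and they are invariant by variation of constants.

On $E^+$ use as coordinates $u$ and the $E^{cu}$-components of the $v^i$. In these coordinates $A_t$ is block triangular, with diagonal blocks $D\phi_t|_{E^{cu}}$ and the identity. This gives the comparison of determinants. Variation of constants also gives $\|A_{-t}|_{E^+}\|\le Ce^{bt}$. Since $\|A_t|_{E^-}\|\le Ce^{-at}$ and $b<a$, any large $\tau$ works.

In the uniformly hyperbolic case, let $P^u$ project onto $E^u$ along $E^s\oplus\R\mu$, and put
\[
\Xi'(x,\theta)=-\int_0^\infty D\phi^\theta_{-t}(\phi^\theta_tx)\,P^u\mu_\theta(\phi^\theta_tx,\theta)\,dt .
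\]
Now take $E^+=\{u=0,\ v^i\in E^u\ \forall i\}$ and $E^-=\{P^uv^i=\Xi'(x^i,\theta+\omega^i)u\ \forall i\}$. These are invariant for the same reason. We have $D\phi_t\,\mu=\mu\circ\phi_t$, and $|\mu|$ is bounded above and below on $\Lambda$. Hence $A_t$ grows at most linearly on $E^-$, and the determinants on $E^u$ and $E^{cu}$ are comparable. As $A_t$ expands $E^+$ exponentially, any large $\tau$ again works.
\end{proof}

Put
\[
T=\Phi_\tau,\qquad \psi=\log\big|\det A_\tau|_{E^+}\big|,\qquad G^\tau=\int_0^\tau G\circ\Phi_t\,dt .
\]
We use three classical facts.
\begin{itemize}
\item[(F1)] For a $C^\infty$ map of a compact manifold, entropy is an upper semicontinuous function of the invariant measure \cite{Newhouse}. This applies to $\Phi_1$, because the cut-off allows us to replace $\R^d$ by a large torus.
\item[(F2)] Let $\nu$ be an invariant measure for the product of two invertible systems, with marginals $\nu_1,\nu_2$ of finite entropy. If $\nu_1$ has the K-property and $h(\nu)=h(\nu_1)+h(\nu_2)$, then $\nu=\nu_1\otimes\nu_2$ \cite{Berg}. A proof is recalled in Appendix \ref{app:berg}.
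\item[(F3)] For a continuous function $\Psi$ on $\Gamma$, let $\mathcal P(\Psi)$ be the supremum of $h_\nu(T)+\int\Psi\,d\nu$ over $T$-invariant probability measures. For any $P>\mathcal P(\Psi)$ and $r>0$ there are $n_0\ge1$ and a finite set $\Sigma\subset\Gamma$ with two properties. Every orbit segment of length $n_0$ in $\Gamma$ stays within $r$ of the orbit segment of some point of $\Sigma$, and
\[
\sum_{y\in\Sigma}\exp\sum_{i<n_0}\Psi(T^iy)\le e^{Pn_0}.
\]
This is the variational principle \cite[Chapter 9]{Walters}.
\end{itemize}

\begin{lemma}[Entropy gap]\label{entropy}
The map $\theta\mapsto\pi_\theta$ is weakly continuous. For every centred $G$ and $\delta>0$ there is $\lambda>0$ such that
\[
\mathcal P\big(\lambda(G^\tau-\delta\tau)-\psi\big)<0 .
\]
\end{lemma}

\begin{proof}
By Liouville's formula, $\log|\det D\phi_t|_{E^{cu}}|$ is the integral along the orbit of the continuous function $\operatorname{tr}(\Pi\mu_x)$, where $\Pi$ is the orthogonal projection onto $E^{cu}$. Let $\chi$ be the sum of this function over the $m$ copies. For a $\Phi$-invariant probability measure $\nu$ on $\Gamma$, set
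\[
I(\nu)=\int\chi\,d\nu-h_\nu(\Phi_1).
\]
By (F1), $I$ is lower semicontinuous.

An ergodic $\nu$ is carried by a single value of $(\theta,\omega)$. Let $\nu_i$ be its marginals. By A\ref{A3},
\[
h(\nu)\le\sum_ih(\nu_i)\le\int\chi\,d\nu .
\]
If $I(\nu)=0$, then $\nu_i=\pi_{\theta+\omega^i}$ for all $i$ and the entropies add up. By A\ref{A4}, (F2) and induction on $m$, the measure $\nu$ is then the product of its marginals, so $\int G\,d\nu=0$. By ergodic decomposition, every invariant $\nu$ has $I(\nu)\ge0$, and $I(\nu)=0$ implies $\int G\,d\nu=0$.

Take $m=1$ and $\omega=0$ for a moment. If $\theta_n\to\theta$, any limit of the measures $\pi_{\theta_n}$ has $I=0$ by semicontinuity, and so equals $\pi_\theta$. This proves continuity.

On the compact set $\{\nu:\int G\,d\nu\ge\delta/2\}$ we have $I\ge c_0$ for some $c_0>0$. Put $\lambda=c_0/(2\|G\|_\infty+1)$. Considering this set and its complement separately, we get
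\begin{equation}\label{gap}
-I(\nu)+\lambda\Big(\int G\,d\nu-\delta\Big)\le-\tfrac12\min(c_0,\lambda\delta)
\end{equation}
for all $\Phi$-invariant $\nu$.

Finally let $\nu$ be $T$-invariant, and put $\bar\nu=\tau^{-1}\int_0^\tau(\Phi_t)_*\nu\,dt$. Each $(\Phi_t)_*\nu$ has the same entropy as $\nu$, so $h_\nu(T)=\tau h_{\bar\nu}(\Phi_1)$. Also $\int G^\tau d\nu=\tau\int G\,d\bar\nu$. Applying \eqref{split} with $t=n\tau\to\infty$ gives $\int\psi\,d\nu=\tau\int\chi\,d\bar\nu$. The claim now follows from \eqref{gap} for $\bar\nu$.
\end{proof}

We now restore the feedback. For a slow system, write $z_j=Z_{j\tau}$ and $\hat z_j=(z_j,\omega_{j\tau})$. Let $T_j$ be the diffeomorphism of $M$ that maps $z_j$ to $z_{j+1}$.

The dependence of constants matters, so we fix a convention. The constant $C$ depends only on the model and on $m$, while $C_1$ may also depend on the slow system. Neither depends on the tolerances $\delta,\gamma,r$ below. The phrase \emph{for large $j$} means for $j\ge\max(j_1,j_2)$. Here $j_1$ may depend on the slow system but not on the tolerances, and $j_2$ may depend on $G$ and the tolerances but not on the slow system.

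By Gronwall's inequality, for large $j$ and every solution in $M$,
\begin{equation}\label{close}
\sup_{0\le t\le\tau}\dist\big((Z_{j\tau+t},\omega_{j\tau+t}),\Phi_t\hat z_j\big)+\|DT_j(z_j)-A_\tau(\hat z_j)\|\le\frac{C}{\log j},\qquad\|D^2T_j\|_\infty\le C .
\end{equation}
Given $r>0$, some iterate $T^n$ maps $\KK\times\Omega$ into the $r/2$-neighbourhood of $\Gamma$. Using \eqref{close} for the $n$ steps before time $j\ge2n$, we obtain
\begin{equation}\label{attract}
\dist(\hat z_j,\Gamma)\le r\qquad\text{for large $j$ and all }Z_0\in\KK .
\end{equation}

Next we record the linear algebra of cones. For $y\in\Gamma$, let $P_y$ project onto $E^+(y)$ along $E^-(y)$, and put
\[
\mathcal C_y=\{v:|v-P_yv|\le|P_yv|\}.
\]
On this cone, $\frac12|v|\le|P_yv|\le C|v|$. A plane of dimension $\dim E^+$ in $\mathcal C_y$ is the graph of a linear map $L:E^+(y)\to E^-(y)$ with $\|L\|\le1$.

Call $(y,B,y')$ a \emph{$\rho$-step} if $y,y'\in\Gamma$, $\dist(y',Ty)\le\rho$ and $\|B-A_\tau(y)\|\le\rho$. Write the matrix $B$ in blocks with respect to the splittings at $y$ and $y'$. As $\rho\to0$, the off-diagonal blocks tend to zero and the singular values of the diagonal blocks approach those of $A_\tau(y)$, uniformly. The image of the graph of $L$ is the graph of
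\[
L'=(B_{-+}+B_{--}L)(B_{++}+B_{+-}L)^{-1}.
\]
Hence Lemma \ref{splitting} gives, for each $\gamma\in(0,1]$, a number $\rho(\gamma)>0$ such that every $\rho(\gamma)$-step has the following properties.
\begin{itemize}
\item[(C1)] $B\mathcal C_y\subset\mathcal C_{y'}$.
\item[(C2)] $\log|\det(B_{++}+B_{+-}L)|\ge\psi(y)-\gamma$ whenever $\|L\|\le1$.
\item[(C3)] The map $(B,L)\mapsto L'$ is Lipschitz, with constant $C$ in $B$ and constant $\frac12$ in $L$.
\item[(C4)] In the uniformly hyperbolic case, $|P_{y'}Bv|\ge2|P_yv|$ for $v\in\mathcal C_y$.
\end{itemize}

These properties apply to solutions as follows. Suppose two solutions of the same slow system are within $r$ of $y$ at time $j$ and within $r$ of $y'$ at time $j+1$. Then
\[
z_{j+1}-z'_{j+1}=B(z_j-z'_j),
\]
where $B$ is the average of $DT_j$ over the segment from $z_j'$ to $z_j$. If $r\le r(\gamma)$ is small and $j$ is large, \eqref{close} shows that $(y,B,y')$ and $(y,DT_j(z_j),y')$ are both $\rho(\gamma)$-steps. So the cones control differences of points as well as tangent vectors.

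For a sequence $\mathbf y=(y_0,\dots,y_{n-1})\in\Gamma^n$, define the tube
\[
\mathcal T_j(\mathbf y,r)=\{Z_0\in\KK:\ \dist(\hat z_{j+i},y_i)\le r\text{ for }0\le i<n\}.
\]

\begin{lemma}[Volume of tubes]\label{volume}
Let $\gamma\in(0,1]$. For small $r$ and large $j$, every $n\ge1$ and $\mathbf y\in\Gamma^n$ satisfy
\[
\Leb\,\mathcal T_j(\mathbf y,r)\le C_1e^{Cj}\exp\Big(\gamma n-\sum_{i<n}\psi(y_i)\Big).
\]
In the uniformly hyperbolic case the factor $e^{Cj}$ can be omitted.
\end{lemma}

\begin{proof}
The divergence of \eqref{coupled} is bounded, and it is bounded by $C$ at large times. Thus the image of Lebesgue measure under $Z_0\mapsto z_j$ has density at most $C_1e^{Cj}$. It remains to bound the measure of the set of positions $z_j$ that occur in the tube.

Let $S$ be the intersection of this set with a plane parallel to $E^+(y_0)$. By (C1), differences of points of $S$, and the tangent planes of its images, stay in the cones $\mathcal C_{y_i}$. Let $z_*$ be the $M$-component of $y_{n-1}$. The map
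\[
z_j\longmapsto P_{y_{n-1}}(z_{j+n-1}-z_*)
\]
is injective on $S$, because a vector in the cone with zero projection vanishes. Its image lies in a ball of radius $Cr$. By (C2), its Jacobian is at least $\exp\sum_{i<n-1}(\psi(y_i)-\gamma)$. A change of variables gives
\[
\vol S\le C\exp\Big(\gamma n-\sum_{i<n}\psi(y_i)\Big),
\]
and Fubini's theorem proves the first claim.

Now let the model be uniformly hyperbolic. Put $r_0=r(1)/3$ and take $r\le r_0$. Fix a time $j_0$, depending only on the slow system, after which the preceding statements hold with $\gamma=1$ and \eqref{attract} holds with $r_0$. We take $j>j_0$.

At the cost of a factor $C_1$, we may use Lebesgue measure on the set $\KK'$ of positions at time $j_0$. Cover $\KK'$ by finitely many balls of radius $r_0$ centred in $\KK'$. Fix one of them, with centre $z^\circ$, and choose $y^\circ\in\Gamma$ within $r_0$ of $(z^\circ,\omega_{j_0\tau})$. Let $D$ be the intersection of a plane parallel to $E^+(y^\circ)$ with the ball $B(z^\circ,3r_0)$. By Fubini's theorem, it suffices to estimate the part of the tube in $D'=D\cap\KK'\cap B(z^\circ,r_0)$.

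For $z\in D$, let $z_i$ be its position at time $i\ge j_0$, and let $\mathcal J(z)$ be the Jacobian of $z\mapsto z_j$ along $D$. Put
\[
d_j(z,z')=\max_{j_0\le i\le j}\dist(z_i,z'_i),\qquad D_w(\varrho)=\{z\in D:d_j(z,w)\le\varrho\}.
\]
Let $W$ be a maximal subset of $D'$ whose points are more than $r_0$ apart for $d_j$. The sets $D_w(r_0)$, $w\in W$, cover $D'$, and the sets $D_w(r_0/2)$ are disjoint. For $w\in W$, put $y^w_{j_0}=y^\circ$, and choose $y^w_i\in\Gamma$ within $r_0$ of $\hat w_i$ for $j_0<i\le j$. Solutions starting in $D_w(r_0)$ stay within $3r_0$ of these points, so (C1)--(C4) apply to them.

\emph{Step 1: $\mathcal J(z)\asymp\mathcal J(w)$ on $D_w(r_0)$.} By (C4), $|z_i-w_i|\le C2^{-(j-i)}$. Let $L_i(z)$ be the map whose graph is the tangent plane of the image of $D$ at $z_i$. Then $L_{j_0}=0$, and (C3) gives
\[
\|L_{i+1}(z)-L_{i+1}(w)\|\le\tfrac12\|L_i(z)-L_i(w)\|+C|z_i-w_i| .
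\]
Hence $\sum_{i=j_0}^j\big(|z_i-w_i|+\|L_i(z)-L_i(w)\|\big)\le C$. The logarithm of the one-step Jacobian is a uniformly Lipschitz function of the point and the plane. This proves the claim.

\emph{Step 2: $\sum_{w\in W}1/\mathcal J(w)\le C$.} The map $H(z)=P_{y^w_j}(z_j-w_j)$ is a local diffeomorphism on $D_w(r_0/2)$. Lift through $H$, starting at $w$, a segment from $0$ of length at most $r_0/8$. While the lift stays in $D_w(r_0/2)$, its images at times $j_0,\dots,j$ have length at most $r_0/4$, by (C4). It therefore stays in the compact set $D_w(r_0/4)$, and the whole segment can be lifted. So $H(D_w(r_0/2))$ contains a ball of radius $r_0/8$. Together with Step 1 this gives $1/\mathcal J(w)\le C\vol D_w(r_0/2)$. Now sum over these disjoint sets.

\emph{Step 3.} Let $S_w$ be the part of the tube in $D_w(r_0)$. Repeat the first part of the proof along the sequence $y^w_{j_0},\dots,y^w_{j-1},y_0,\dots,y_{n-1}$. The steps up to time $j$ contribute a factor comparable to $\mathcal J(w)$ to the Jacobian, by Step 1. Thus
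\[
\vol S_w\le\frac{C}{\mathcal J(w)}\exp\Big(\gamma n-\sum_{i<n}\psi(y_i)\Big).
\]
Summing over $w$ with Step 2 completes the proof.
\end{proof}

The entropy gap bounds a weighted count of the tubes on which $G$ has a large average. Combining this count with the volume of each tube gives a large deviation bound.

\begin{lemma}[Large deviations under feedback]\label{LD}
Let $G$ be centred and $\delta>0$. There are $c_\delta,C_\delta>0$, independent of the slow system, such that for large $j$ and all $n\ge1$,
\[
\Leb\Big\{Z_0\in\KK:\ \Big|\int_{j\tau}^{(j+n)\tau}G(Z_t,\omega_t)\,dt\Big|\ge\delta n\tau\Big\}\le C_1C_\delta\,e^{Cj}e^{-c_\delta n}.
\]
In the uniformly hyperbolic case the factor $e^{Cj}$ can be omitted.
\end{lemma}

\begin{proof}
Since $-G$ is also centred, we may drop the absolute value. By Lemma \ref{entropy}, the function
\[
\Psi=\lambda(G^\tau-\delta\tau/2)-\psi
\]
has $\mathcal P(\Psi)<0$ for some $\lambda>0$. Put $c=\min(1,-\mathcal P(\Psi)/4)$. Choose $r$ so small that Lemma \ref{volume} holds with $\gamma=c$, and that $G^\tau$ varies by at most $\delta\tau/4$ over distance $r$. Apply (F3) with $P=-2c$ and radius $r/2$ to obtain $n_0$ and $\Sigma$.

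Let $Y_n\subset\Gamma^n$ consist of the sequences obtained by concatenating $\lceil n/n_0\rceil$ orbit segments of length $n_0$ that start in $\Sigma$, and keeping the first $n$ terms. Then
\begin{equation}\label{count}
\sum_{\mathbf y\in Y_n}\exp\sum_{i<n}\Psi(y_i)\le e^{n_0\|\Psi\|_\infty}e^{-2cn}.
\end{equation}
By \eqref{close} and \eqref{attract}, for large $j$ every block of $n_0$ consecutive points $\hat z_i$ with $i\ge j$ stays within $r/2$ of an orbit segment in $\Gamma$. Hence the tubes $\mathcal T_j(\mathbf y,r)$, $\mathbf y\in Y_n$, cover $\KK$.

On such a tube, for large $j$, the integral of $G$ over $[(j+i)\tau,(j+i+1)\tau]$ differs from $G^\tau(y_i)$ by at most $\delta\tau/2$. So a tube can meet the event in the lemma only if $\sum_iG^\tau(y_i)\ge\delta n\tau/2$. In that case $-\sum_i\psi(y_i)\le\sum_i\Psi(y_i)$. Summing the bound of Lemma \ref{volume} over these tubes and using \eqref{count} gives the result with $c_\delta=c$.
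\end{proof}

\begin{proof}[Proof of Proposition \ref{averaging}]
For an integer $k$, let $\mathcal E_k(\delta)$ be the event that
\[
\Big|\int_{k\tau}^{(k+n)\tau}G(Z_t,\omega_t)\,dt\Big|>\delta k^p\qquad\text{for some }1\le n\le2k^p .
\]
In the uniformly hyperbolic case, only $n$ with $n\tau\|G\|_\infty\ge\delta k^p$ can contribute. Lemma \ref{LD}, with $j=k$ and tolerance $\delta/(2\tau)$, gives
\[
\Leb\,\mathcal E_k(\delta)\le C_1C'_\delta\,k^pe^{-c'_\delta k^p}.
\]
In the general case $p=1$, and we take $j=\lceil\sqrt k\,\rceil$. On $\mathcal E_k(\delta)$, the integral over $[j\tau,k\tau]$ or over $[j\tau,(k+n)\tau]$ exceeds $\delta k/2$ in absolute value. For large $k$, both intervals have length between $k\tau/2$ and $3k\tau$. Lemma \ref{LD}, with tolerance $\delta/(6\tau)$, gives
\[
\Leb\,\mathcal E_k(\delta)\le C_1C'_\delta\,k\,e^{C\sqrt k-c'_\delta k}.
\]

In both cases $\Leb\,\mathcal E_k(\delta)\le C_1k^{-2}$ for $k\ge\max(k_1,k_2(\delta))$. Here $k_1$ does not depend on $\delta$, and $k_2(\delta)$ does not depend on the slow system. Choose $\delta_k\downarrow0$ so slowly that $k\ge k_2(\delta_k)$ for all large $k$. This sequence is the same for all slow systems. By the Borel--Cantelli lemma, almost every $Z_0$ lies in only finitely many of the sets $\mathcal E_k(\delta_k)$.

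For large $s$ and $0\le h\le s^p$, round $s$ and $s+h$ down to $k\tau$ and $(k+n)\tau$. Then $n\le2k^p$, and the integral changes by at most $2\tau\|G\|_\infty$. So \eqref{window} holds with $\delta(s)=\delta_{\lfloor s/\tau\rfloor}+2\tau\|G\|_\infty s^{-p}$ for $s\ge\tau$.
\end{proof}

Two deterministic lemmas remain. The first inserts the learning rate.

\begin{lemma}\label{weights}
Assume A\ref{A5}. Let $G_t$ be a bounded measurable function with
\[
\sup_{0\le h\le s^p}\Big|\int_s^{s+h}G_t\,dt\Big|=o(\eps_ss^p)\qquad\text{as }s\to\infty .
\]
Then $\int_s^t(\alpha_u/\eps_u)G_u\,du\to0$ as $s\to\infty$, uniformly over $t\ge s$ with $\int_s^t\alpha_u\,du\le1$.
\end{lemma}

\begin{proof}
Let $s_0=s\ge1$ and $s_{k+1}=s_k+s_k^p\le2s_k$. On $[s_k,s_{k+1}]$ we have $\eps_u\ge\eps_{s_k}/2$. Since $\alpha$ and $\eps$ are monotone, the supremum and the total variation of $\alpha/\eps$ on this interval are each at most $3\alpha_{s_k}/\eps_{s_k}$. By integration by parts, the integral over any initial part of the interval is $o(1)\,\alpha_{s_k}s_k^p$, uniformly in $k$.

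Now $\alpha_{s_0}s_0^p$ is bounded. For $k\ge1$ we have $\alpha_{s_k}s_k^p\le2\int_{s_{k-1}}^{s_k}\alpha_u\,du$. So the sum of $\alpha_{s_k}s_k^p$ over $s_k\le t$ is bounded, and the claim follows.
\end{proof}

Introduce the time $\sigma=\int_0^t\alpha_u\,du$ and write $\vartheta(\sigma)=\theta_t$. Suppose that $\theta_t$ follows $-g$, and let $V\in C^1(\TT^\ell)$. Then, uniformly for $0\le h\le1$,
\begin{equation}\label{chain}
V(\vartheta(\sigma+h))-V(\vartheta(\sigma))=-\int_\sigma^{\sigma+h}(\nabla V\cdot g)(\vartheta(u))\,du+o(1),\qquad\sigma\to\infty .
\end{equation}
Indeed, by \eqref{follows} the $C^1$ path $h\mapsto\vartheta(\sigma)-\int_\sigma^{\sigma+h}g(\vartheta(u))\,du$ is within $o(1)$ of $\vartheta(\sigma+h)$, and the chain rule applies to it.

We note one consequence. Let $\mathcal I$ be a compact interval of positive length such that $\nabla V\cdot g\ge c>0$ on $V^{-1}(\mathcal I)$. Then $V(\vartheta)$ \emph{cannot cross $\mathcal I$ upwards at arbitrarily late times}. While the value stays in $\mathcal I$, each full unit of time lowers it by \eqref{chain}, and the last fraction of a unit raises it by at most $o(1)$.

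\begin{lemma}[Descent]\label{descent}
Let $V\in C^1(\TT^\ell)$, and suppose that its critical values contain no interval. For each $\kappa>0$ there is $\eta>0$ with the following property. If $\theta_t$ follows $-g$ and $\|g-\nabla V\|_\infty\le\eta$, then
\[
\limsup_{t\to\infty}|\nabla V(\theta_t)|\le\kappa,\qquad\limsup_{t\to\infty}V(\theta_t)-\liminf_{t\to\infty}V(\theta_t)\le\kappa .
\]
In particular, if $g=\nabla V$, then $V(\theta_t)$ converges and $\nabla V(\theta_t)\to0$.
\end{lemma}

\begin{proof}
We take $\eta\le\min(1,\kappa/4)$. By \eqref{follows} and uniform continuity of $\nabla V$, there is $h_0\in(0,1]$, depending only on $V$ and $\kappa$, with the following property. If $\sigma$ is large and $|\nabla V(\vartheta(\sigma))|\ge\kappa$, then $|\nabla V(\vartheta)|\ge\kappa/2$ on $[\sigma,\sigma+h_0]$. By \eqref{chain}, $V$ then falls by at least $h_0\kappa^2/8-o(1)$ on that interval.

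Put $\kappa'=\min(\kappa,h_0\kappa^2/16)$. The critical values form a compact set with empty interior. So we can choose finitely many nondegenerate compact intervals of regular values such that every subinterval of $V(\TT^\ell)$ of length $\kappa'$ contains one of them. On their preimages, $|\nabla V|\ge c_0>0$. If also $\eta\le c_0/2$, then $\nabla V\cdot g\ge c_0^2/2$ there, so none of these intervals is crossed upwards at late times.

Hence $\limsup V(\theta_t)-\liminf V(\theta_t)\le\kappa'$. This excludes late falls of size $h_0\kappa^2/8-o(1)$, and so $\limsup|\nabla V(\theta_t)|\le\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The algorithm \eqref{OGF} has the form \eqref{coupled}, with $m=3\ell$ and $\omega_t^{i,j}=j\eps_te_i$. By A\ref{A5}, $\eps_t$ is locally Lipschitz, $|\dot\eps_t|\le1/(1+t)$, and $\alpha_t/\eps_t=O(t^{-p/2})$. So it is a slow system. The functions
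\[
\begin{aligned}
G^i(x,\theta,\omega)={}&\big(f(x^{i,0})-\beta\big)\cdot\big(f(x^{i,1})-f(x^{i,-1})\big)\\
&-\big(F(\theta+\omega^{i,0})-\beta\big)\cdot\big(F(\theta+\omega^{i,1})-F(\theta+\omega^{i,-1})\big)
\end{aligned}
\]
are continuous and centred, and they do not involve $\alpha$ or $\eps$. The fluctuation in \eqref{decomposition} is $G_t=G(Z_t,\omega_t)$. Let $\delta$ be given by Proposition \ref{averaging}. If $\delta(t)/\eps_t\to0$, then Lemma \ref{weights} applies to $G_t$ almost surely. In particular, for any constant step,
\begin{equation}\label{constant}
\theta_t\text{ follows }-g_\eps\quad\text{almost surely.}
\end{equation}
This has used only the continuity of $F$.

Since $F\in C^1(\TT^\ell)$, there is a function $\eta(\eps)$, tending to $0$ as $\eps\to0$, such that
\begin{equation}\label{bias}
|g_\eps-\nabla J|\le\eta(\eps)\sqrt J\qquad\text{on }\TT^\ell .
\end{equation}

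\emph{(i)} By \eqref{decomposition}, \eqref{bias} and Lemma \ref{weights}, $\theta_t$ follows $-\nabla J$ almost surely. Lemma \ref{descent} gives the conclusion. A step with all the required properties is
\[
\eps_t=\sup_{s\ge\tau}\ \min\big(1,\sqrt{\delta(s)}\big)\,\min\Big(1,\frac{1+s}{1+t}\Big)^{p/2}.
\]

\emph{(ii)} Combine \eqref{constant}, \eqref{bias} and Lemma \ref{descent}.

\emph{(iii)} If $\eta(\eps)\le\sqrt c/2$, then $\nabla J\cdot g_\eps\ge\frac12|\nabla J|^2\ge\frac c2J$ on $\{J\le J_0\}$. So no interval in $(0,J_0)$ is crossed upwards at arbitrarily late times. If $\liminf J(\theta_t)<J_0$, it follows that $J(\theta_t)$ converges to a limit below $J_0$. By \eqref{chain} with $h=1$, the limit is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rough}]
\emph{(i)} The first claim is \eqref{constant}. If $\ell=1$, then $g_\eps=V'$ for the periodic $C^1$ function
\[
V(\theta)=\frac1\eps\int_{\theta-\eps}^{\theta}(F(u)-\beta)\cdot(F(u+\eps)-\beta)\,du .
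\]
Sard's theorem holds for $C^1$ functions of one variable, so Lemma \ref{descent} applies.

\emph{(ii)} The algorithm \eqref{two} is a slow system with $m=2$ and $\omega_t=\eps(\xi_t,\bar\xi_t)$. Define
\[
H(\theta,\xi,\bar\xi)=\frac2\eps\big[(F(\theta+\eps\bar\xi)-\beta)\cdot(F(\theta+\eps\xi)-\beta)\big]\,\zeta(\bar\xi)\,\nabla\zeta(\xi).
\]
Then $\dot\theta_t/\alpha_t-H(\theta_t,\xi_t,\bar\xi_t)$ is a centred function of $(Z_t,\omega_t)$. By Proposition \ref{averaging}, it almost surely satisfies the hypothesis of Lemma \ref{weights}.

We have $\int_Q\nabla\zeta=0$ and
\[
\partial_iF_\eps(\theta)=-\frac{1}{2^{\ell}\eps}\int_QF(\theta+\eps\xi)\,\partial_i\zeta(\xi)\,d\xi .
\]
So the mean of $H(\theta,\cdot)$ over $Q\times Q$ is $-\nabla J_\eps(\theta)$.

As a function of the phase $(1+t)^{1-p/2}$, the point $(\xi_t,\bar\xi_t)$ is a continuous image of a uniquely ergodic linear flow, and it is uniformly distributed in $Q\times Q$. Fix $\eta>0$. There is a length $l$ such that the average of $H(\theta,\cdot)+\nabla J_\eps(\theta)$ over any phase interval of length $l$ has norm at most $\eta$, for every $\theta$. The phase advances by $l$ in time $O(t^{p/2})$. During that time $\theta_t$ moves by $O(t^{-p/2})$, and the speed of the phase changes by a factor $1+o(1)$. Hence, for large $s$ and $h\le s^p$,
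\[
\Big|\int_s^{s+h}\big(H(\theta_t,\xi_t,\bar\xi_t)+\nabla J_\eps(\theta_t)\big)\,dt\Big|\le2\eta s^p+O(s^{p/2}).
\]
Since $\eta$ is arbitrary, Lemma \ref{weights} applies to this term too. Thus $\theta_t$ follows $-\nabla J_\eps$ almost surely. As $J_\eps$ is smooth, Sard's theorem and Lemma \ref{descent} finish the proof.
\end{proof}

\section*{Appendix}
\appendix

\section{Proof of Proposition \ref{examples}}\label{app:examples}

\emph{Proof of (i).} Hyperbolicity is described by cone conditions that persist under perturbation. By compactness of $\TT^\ell$, the hyperbolic splittings are therefore continuous on $\Lambda$ and have uniform constants. With $E^{cu}=\R\mu\oplus E^u$, Assumption A\ref{A2} holds for every small $b>0$.

Bowen and Ruelle \cite{BR} proved that, on a hyperbolic attractor, minus the logarithmic unstable Jacobian has pressure zero and a unique equilibrium state. This is A\ref{A3}. On a topologically mixing attractor the flow is Bernoulli for this measure \cite{BR,Ratner74}, which gives A\ref{A4}.

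Averages of smooth observables depend smoothly on a smooth family of hyperbolic attractors; see \cite{Contreras} and \cite[Theorem A]{Ruelle}. The statement in \cite{Ruelle} is for a line of vector fields. Its proof in Sections 11--12 uses the implicit function theorem and the analyticity of equilibrium states, and applies without change to a smooth finite-dimensional family.

\medskip
\emph{Proof of (ii).} We use the following known facts, valid for all parameters near $(10,28,8/3)$.
\begin{itemize}
\item The Lorenz attractor is a robust transitive singular-hyperbolic attractor whose only equilibrium is the origin \cite{Tucker,AP}. Thus it has a dominated splitting $E^s\oplus E^{cu}$, where $E^s$ is one-dimensional and contracted and area in $E^{cu}$ is expanded exponentially. The splitting is continuous in the point and the parameters.
\item On such an attractor the inequality in A\ref{A3} holds, with equality only for the unique Sinai--Ruelle--Bowen measure \cite[Theorem 1]{LY}, \cite[Appendix B]{CYZ}.
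\item The Lorenz flow is mixing for this measure, and in fact Bernoulli \cite{LMP,Ratner78}.
\end{itemize}
The last two facts give A\ref{A3} and A\ref{A4}.

For A\ref{A1}, let $U$ be a small sublevel set of a smooth Lyapunov function for the classical attractor \cite{Wilson}. The vector field points strictly inwards on $\partial U$. This remains true for all parameters in a small neighbourhood $\mathcal N$, so $U$ is forward invariant for time-dependent parameters as well.

It remains to check A\ref{A2}, which is stronger than pointwise domination. Let $\nu$ be an ergodic measure on $\Lambda$. If $\nu$ is carried by the origin, its Lyapunov exponents on $E^{cu}$ are close to $-8/3$ and $11.8$. Otherwise the flow direction gives a zero exponent on $E^{cu}$, and area expansion makes the other one positive. In both cases the exponents on $E^{cu}$ exceed $-2.9$ and have a positive sum. All three exponents add up to the divergence, which is close to $-41/3$. So the exponent on $E^s$ is below $-13.5$.

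The uniform growth rate of a continuous subadditive cocycle over a compact space is the supremum of its growth rates over ergodic measures \cite{Schreiber}. Applying this on $\Lambda$ to $\log\|D\phi_t|_{E^s}\|$ and $\log\|D\phi_{-t}|_{E^{cu}}\|$ gives A\ref{A2} with $a=13$ and $b=3$. \qed

\section{Proof of Proposition \ref{counter}}

Suspend a hyperbolic automorphism of the two-torus with constant return time $2\pi$. The resulting Anosov flow has a smooth phase $\varphi\in\R/2\pi\mathbb Z$ with $\dot\varphi=1$. Embed the manifold in a Euclidean space. Extend the flow to a closed tubular neighbourhood so that it commutes with the tubular projection and contracts the normal directions. The phase extends through the projection, still with $\dot\varphi=1$.

Add a coordinate $w\in[-2,2]$ with $\dot w=\sin\theta-w$, and take $f=w+\cos\varphi$ and $\beta=0$. This is a family of transitive hyperbolic attractors, so A\ref{A1}--A\ref{A3} hold as in Appendix \ref{app:examples}. The phase is uniformly distributed under $\pi_\theta$, and hence $F(\theta)=\sin\theta$.

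In \eqref{OGF} the three copies have phases $\varphi^j+t$, for $j\in\{-1,0,1\}$. Put
\[
\Delta=\tfrac12\big(\cos(\varphi^0-\varphi^1)-\cos(\varphi^0-\varphi^{-1})\big).
\]
Since $\dot\theta_t\to0$ and $\dot\eps_t\to0$, we have $w^j_t-\sin(\theta_t+j\eps_t)\to0$. The ratio $\alpha_t/\eps_t$ changes by a factor $1+o(1)$ over one period. Integrating over a period gives
\[
\theta_{t+2\pi}-\theta_t=-2\pi\frac{\alpha_t}{\eps_t}\big(\sin\eps_t\,\sin2\theta_t+\Delta+o(1)\big).
\]
If $|\Delta|>\lim_t\eps_t$, the bracket eventually has a fixed sign and is bounded away from zero. Then $|\theta_t|\to\infty$, and so $\limsup|J'(\theta_t)|=\limsup|\sin2\theta_t|=1$. Finally, $\Delta\ne0$ for almost every initial condition. This proves both claims. \qed

\section{Proof of (F2)}\label{app:berg}

Let $S$ be the product transformation and $\mathcal B$ the $\sigma$-field of the second factor. By Krieger's theorem, the first factor has a finite generating partition $\mathcal Q$. Put $\mathcal F_n=\bigvee_{i\ge n}S^{-i}\mathcal Q$. Pinsker's formula gives
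\[
h(\nu)=h(\nu_2)+H(\mathcal Q\mid\mathcal F_1\vee\mathcal B),
\]
while $h(\nu_1)=H(\mathcal Q\mid\mathcal F_1)$. So the two conditional entropies are equal.

By stationarity and the chain rule, the partition $\bigvee_{-n\le i<n}S^{-i}\mathcal Q$ then has the same conditional entropy given $\mathcal F_n\vee\mathcal B$ as given $\mathcal F_n$. Hence every cylinder set $E$ of the first factor satisfies
\[
\nu(E\mid\mathcal F_n\vee\mathcal B)=\nu(E\mid\mathcal F_n)\qquad\text{for all large }n .
\]
By the K-property, the right side converges to $\nu(E)$ in $L^1$. Conditioning on $\mathcal B$ gives $\nu(E\mid\mathcal B)=\nu(E)$, so the factors are independent. \qed

\end{document}
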